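# Braid analysis of long horseshoe orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a symbolic comparison of horseshoe orbits, called domination, which looks at the past and the future of each symbol together. We use it to (i) predict forced pseudo-Anosov orbits, with no restriction on their height or decoration, (ii) bound the entropy of any horseshoe braid from below and from above by explicit subshifts, and (iii) find how much entropy a typical long orbit detects. For a random orbit of period $n$, the braid entropy falls short of $\ln 2$ by $(\ln n)/n$ to leading order, with Gaussian fluctuations of size $\sqrt{2\ln n}/n$. The symbolic lower bound agrees with the braid entropy to within order $(\ln\ln n)/n$.

## I. INTRODUCTION

A periodic orbit of a three-dimensional flow traces a braid, and the type of this braid can guarantee other orbits and a positive topological entropy [1]. Tufillaro [2] made this into a method for chaotic time series. One extracts periodic orbits, identifies them with orbits of Smale's horseshoe, and reads off what they force. His symbolic tool was Hall's theory of height and depth [3], which compares an orbit with one special family, the quasi-one-dimensional orbits. For finer information he had to compute a train track [4] for each braid separately.

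The symbolic theory has since been extended family by family. De Carvalho and Hall organized the orbits by decoration [5]. For the decorations called lone, they determined up to a threshold height which pseudo-Anosov members of the family a given orbit forces [6]. They also showed that a fixed such member is forced by most long orbits. Collins [7] and Mendoza [8] studied forcing by homoclinic orbits. In another direction, Alves and Meiwes [9] showed that braids of periodic orbits approximate the entropy of a surface diffeomorphism. As far as we know, no rate for this approximation was known for typical orbits, even in the horseshoe.

Here we give a test that is not tied to a family, and we show that on typical orbits it is nearly exact. Let $R$ be chosen uniformly among the horseshoe orbits of period $n$, and let $h(R)$ be the entropy of its braid. We prove that

$$
\frac{n\,[\ln 2-h(R)]-\ln n}{\sqrt{2\ln n}}
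$$

converges in distribution to a standard normal variable. For these orbits the depth bound used in Ref. [2] stays at least of order $n^{-1/2}$ below $h(R)$. Our bound is within order $(\ln\ln n)/n$.

Several of the ideas have earlier sources. The staircase region which we remove from the symbol plane is a pruning front in the sense of Cvitanović, Gunaratne and Procaccia [10]. Our test has the same form as the "allowed zone" rule which Hao and Zheng [11] apply to tangencies of the Hénon map. That empty bigons obstruct forcing is the theme of Refs. [8,12–14]. The closest antecedent is Ref. [6], where forcing is decided by whether certain discs contain points of the forcing orbit. What is added here is a proof that a test of this kind works without constructing a pruned map, a matching upper bound, and the limit law.

Section II recalls the forcing theory that we need and proves a lemma about bigons. Section III contains the deterministic results, Section IV treats random orbits, and Section V states the limits of the method.

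## II. HORSESHOE FORCING THEORY

Let $R$ be a nonempty finite invariant set of an orientation-preserving homeomorphism $F$ of the plane, and let $M$ be the plane punctured at $R$. The *braid type* of $R$ is the isotopy class of $F$ on $M$, up to conjugacy. We say that $R$ *forces* an orbit $S$ if every such homeomorphism with an invariant set of the type of $R$ has an orbit of the type of $S$.

The entropy $h(R)$ is the logarithm of the largest dilatation of a pseudo-Anosov component of this class, or zero if there is no such component. It is a lower bound for the topological entropy of every map in the class, extended to the sphere. We use four standard facts of Nielsen–Thurston theory.

**(F1)** $h(R)$ is the exponential growth rate of word length under the automorphism $F_\#$ of $\pi_1(M)$ [15].

**(F2)** Take two finite families of proper arcs. Suppose that each family can be drawn disjointly and cuts $M$ into discs with at most one puncture. Then there are arcs $\alpha$ and $\beta$, one from each family, whose geometric intersection numbers $i(F^k\alpha,\beta)$ have upper exponential growth rate at least $h(R)$. Indeed, each family crosses the invariant laminations of every pseudo-Anosov component [15].

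**(F3)** If $R$ is pseudo-Anosov, it forces every periodic orbit of its pseudo-Anosov representative in $M$ [1,16].

**(F4)** Let $x$ be a puncture with $r$ prongs in a pseudo-Anosov component, and let $g$ be a lift of an iterate which fixes a cusp above $x$. The rest of the circle at infinity is a line, on which the loop around $x$ acts as unit translation. If $g$ has a fixed point on this line, then it has exactly $2r$ in each period, and none of them is a cusp [17].

We work with the *tight horseshoe* [18]. On the unit square put

$$
F(x,y)=\begin{cases}(2x,\;y/2), & x\le 1/2,\\ (2-2x,\;1-y/2), & x\ge 1/2.\end{cases}
$$

Fold the top side and the right side at their midpoints. On the left and bottom sides, fold each segment $[2^{-j-1},2^{-j}]$ at its midpoint. The quotient is a sphere, on which $F$ is a homeomorphism. The origin and the ends of the folded segments become one fixed point $\infty$, whose complement is our plane.

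This plane is flat except at the midpoints of the folds. These are cone points of angle $\pi$, and they form the orbit of $c=(1/2,1)$. The map doubles lengths along horizontal leaves and halves them along vertical leaves.

Define $\xi:\{0,1\}^{\mathbf N}\to[0,1]$ by $\xi(0w)=\xi(w)/2$ and $\xi(1w)=1-\xi(w)/2$. It is nondecreasing for the unimodal order. The sequence $s\in\{0,1\}^{\mathbf Z}$ is the itinerary of the point

$$
\bigl(\xi(s_0s_1\ldots),\ \xi(s_{-1}s_{-2}\ldots)\bigr).
$$

Periodic orbits other than $0^\infty$ lie in the open square, have nondyadic coordinates, and trace the same braids as in Smale's map. From now on $R$ is a finite union of such orbits.

To each position $t$ of a sequence $s$ we assign the *fold coordinates*

$$
X_t=1-\xi(s_{t+1}s_{t+2}\ldots),\qquad Y_t=1-\xi(s_{t-1}s_{t-2}\ldots).
$$

The *uncovered region* of $R$ is the closed set

$$
U(R)=\{(X,Y)\in[0,1]^2:\ \text{no position } j \text{ of } R \text{ has } X_j<X \text{ and } Y_j<Y\}.
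$$

We say that $R$ *dominates* $s$ if $(X_t,Y_t)\notin U(R)$ for every $t$. In words, for each position of $s$ there is a position of $R$ whose future and past both have larger values of $\xi$.

The geometric meaning is as follows. If $z$ has itinerary $s$, then $F^tz$ is a lower corner of the rectangle

$$
\mathcal B_t(z)=\{(x,y): |x-\tfrac12|\le X_t/2,\ \ y\ge 1-Y_t\}.
$$

The other lower corner is obtained by changing the symbol $s_t$. For $0<X_t,Y_t<1$, folding the top side turns this rectangle into a bigon around $c$, with one horizontal and one vertical side. Domination says that every $\mathcal B_t(z)$ has a point of $R$ in its interior.

Let $K$ be a subshift which is disjoint from $R$ and does not contain $0^\infty$. It is a compact subset of the open square, at positive distance from $R$, $\infty$ and the cone points. A horizontal segment through a point of $K$ shrinks towards $K$ under $F^{-1}$, and a vertical one does so under $F$. Hence the leaves through points of $K$ are complete, are not closed, and avoid $R$, $\infty$ and the cone points. We write $\widetilde M$ for the universal cover of $M$.

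**Lemma 1.** *Suppose that $R$ dominates every sequence of $K$. Let $\tilde z$ be a lift of a point $z\in K$. Then the horizontal leaf $W^u$ and the vertical leaf $W^s$ through $\tilde z$ in $\widetilde M$ meet only at $\tilde z$.*

*Proof.* Suppose they meet again. Take the arcs of $W^u$ and $W^s$ from $\tilde z$ to another common point, and stop the first arc when it first returns to the second. We obtain a simple closed curve. It bounds a compact disc $\Delta\subset\widetilde M$ with two corners, one of them $\tilde z$. Each corner has angle $\pi/2$ or $3\pi/2$.

Every infinite horizontal half-leaf is dense in the square. Indeed, its image under $F^{-k}$ crosses the square, so it contains a crossing of each horizontal band of height $2^{-k}$. The projection of $\Delta$ misses a neighborhood of $R$, so no half of $W^u$ stays in $\Delta$.

Suppose that a corner has angle $3\pi/2$, and take the corner $\tilde z$ if it is such a corner. Prolong $W^u$ through it into $\Delta$. The prolongation must leave through the vertical side, and it cuts $\Delta$ in two. One piece has exactly two corners, both right angles, and one of them is $\tilde z$. We may therefore assume that both corners of $\Delta$ are right angles.

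By the Gauss–Bonnet formula, $\Delta$ contains exactly one cone point. The double cover branched there is a flat disc with straight sides and four right angles, that is, a Euclidean rectangle. The deck transformation is its half-turn.

Project $\Delta$ to $M$ and apply the power $F^t$ which takes the cone point to $c$. The image is a rectangle centered at $c$, modulo the half-turn. It misses $\infty$, so it stops short of the ends of the two prongs at $c$. It has a corner at $F^tz$, so it is $\mathcal B_t(z)$. But it contains no point of $R$, contrary to domination. ∎

We also need some arcs. Take a horizontal line of the square, at a nondyadic height which differs from those of the points of $R$. Prolong both ends along the folded sides to $\infty$. This gives a proper arc $H$ in $M$. Vertical lines give arcs $V$ in the same way.

For $k\ge0$, the map $F^k$ keeps the prolongations of $H$ in the vertical sides of the square, and it keeps the rest of $H$ off the horizontal sides. Thus $F^kH$ meets $V$ in exactly $2^k$ points, none of them on a prolongation. They correspond to the itineraries which have the past prescribed by $H$, an arbitrary word at times $0,\dots,k-1$, and then the future prescribed by $V$.

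## III. DOMINATED ORBIT BRAID ANALYSIS

Let $h_*(R)$ be the supremum of the entropies of the subshifts all of whose sequences are dominated by $R$. It depends only on the staircase $U(R)$.

**Theorem 1.** *For every finite union $R$ of horseshoe orbits, $h(R)\ge h_*(R)$.*

*Proof.* Discard from $R$ the orbits which $R$ dominates. This does not change $U(R)$ and does not increase $h(R)$. No dominated sequence now belongs to $R$.

Let $K$ be a dominated subshift of positive entropy. Since $U(R)$ is closed, $K$ lies in a dominated subshift of finite type. Passing to a component of maximal entropy, we may assume that $K$ is irreducible and of finite type. Then $0^\infty\notin K$. Otherwise $K$ would contain a sequence ending in $10^\infty$, and such a sequence has a position with $X_t=0$.

Fix a periodic point of $K$, with past $\mathbf b$ and future $\mathbf f$. Let $\gamma$ be the smallest horizontal segment of the square containing all points of $K$ with past $\mathbf b$. Let $V$ be the vertical arc at $x=\xi(\mathbf f)$. Let $N_k$ be the number of points $z\in K\cap\gamma$ for which $F^kz$ has future $\mathbf f$. By irreducibility, $\limsup k^{-1}\ln N_k$ is the entropy of $K$.

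Fix a lift of $F^k\gamma$. Each of the $N_k$ points gives a crossing of this lift with a lift of $V$. By Lemma 1, that lift of $V$ meets it nowhere else. So at least $N_k-2$ lifts of $V$ separate its endpoints. Every path homotopic to $F^k\gamma$ with endpoints fixed therefore crosses $V$ at least $N_k-2$ times.

The endpoints of $F^k\gamma$ stay in the compact set $K$. Cover $K$ by finitely many small discs in $M$, each joined to a base point by a fixed path. Use these to close $F^k\gamma$ into a loop $g_k$. Then $g_{k+1}=e_kF_\#(g_k)e_k'$, where $e_k$ and $e_k'$ range over a finite set. By (F1), the word length of $g_k$ grows at exponential rate at most $h(R)$. Each generator and each closing path can be drawn to cross $V$ a bounded number of times. Hence $N_k$ grows at rate at most $h(R)$. ∎

As an example, take $R=10001010$. Its depth is $1/2$, so the depth gives no positive entropy bound. One position of $R$ has future $1000\ldots$ and past $101\ldots$, and another has these interchanged. It follows that $R$ dominates every sequence avoiding the words $000$, $01010$ and $01110$.

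To count such sequences, give weight $z$ to an isolated $1$, weight $\ell=z^2+z^4/(1-z)$ to the longer allowed blocks of ones, and weight $g=z+z^2$ to the blocks of zeros. Between two isolated ones, only $00$ is allowed. The entropy is $-\ln z$ for the least positive root of

$$
(1-z^3)(1-\ell g)=z\ell g^2 .
$$

The two sides cross before $z=0.588$, so $h(R)>0.53$. The train track value listed in Ref. [2] is $0.568666$.

We turn to individual orbits. Let $S$ be an orbit of period $p$, disjoint from $R$ and dominated by $R$. Let $\tilde x$ be a lift of a point $x\in S$, and let $G$ be the lift of $F^{2p}$ fixing $\tilde x$. Near $\tilde x$ it acts as $(a,b)\mapsto(4^pa,4^{-p}b)$, preserving the four quadrants.

**Lemma 2.** *There are arcs $\alpha_1,\dots,\alpha_4$ in $\widetilde M$ from $\tilde x$ to punctures above $R\cup\{\infty\}$, leaving $\tilde x$ along straight rays inside the four quadrants, such that the eight arcs $\alpha_j$, $G\alpha_j$ are simple and meet only at $\tilde x$.*

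*Proof.* By a *box* we mean a rectangle $[0,A]\times[0,B]$, immersed isometrically with horizontal and vertical sides, with the following properties. The corner $(0,0)$ goes to $x$, the far corner $(A,B)$ goes to a point of $R\cup\{\infty\}$, and all other points go to regular points of $M$. Images of boxes under $F^{2p}$ are boxes.

Each quadrant contains a box. To see this, consider the points of $R$, the cone points and the representatives of $\infty$ in that quadrant of the closed square, and choose one nearest to $x$. The rectangle which it spans with $x$ contains no other such point. It is a box unless the chosen point is a cone point.

In that case let $F^t$ take the cone point to $c$. The image rectangle misses $\infty$, so it is the rectangle of the square spanned by $F^tx$ and $c$. Thus $\mathcal B_t(x)$ lies in the corresponding quadrant at $F^tx$. It contains a point of $R$, and the one nearest to $F^tx$ spans a rectangle whose image under $F^{-t}$ is a box.

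Delete the far corners, and lift all boxes with $(0,0)$ at $\tilde x$. A point $(a,b)$ of a box with $b>0$ is not on $W^u$. Otherwise the horizontal segment from it to $(0,b)$ would give a second point of $W^u\cap W^s$, contradicting Lemma 1. Likewise, a point with $a>0$ is not on $W^s$.

Suppose that a point $y$ has interior coordinates $(a,b)$ in a box $T$ and $(a',b')$ in a box $T'$, possibly the same box. Each set of coordinates determines at $y$ a vertical direction leading to $W^u$ and a horizontal direction leading to $W^s$. If the two vertical directions agree, then following them we first meet $W^u$ at the same point, after the same distance, and from the same side. The quadrants and the coordinates then agree. The same holds if the horizontal directions agree.

Otherwise both directions are opposite. The vertical segment of $T$ from $(a,b)$ to $(a,B)$ misses $W^u$, so $b'>B-b$. Similarly $a'>A-a$. The rectangle between $y$ and the far corner of $T$ then lies in $T'$ and avoids the far corner of $T'$. This is impossible, because the far corner of $T$ is a puncture.

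Thus interior points of boxes coincide only when their quadrants and coordinates do. Let $\alpha_j$ be the diagonal of a box in the $j$th quadrant. Then $G\alpha_j$ is the diagonal of a box in the same quadrant with a different slope, and the lemma follows. ∎

**Theorem 2.** *Let $R$ be a finite union of horseshoe orbits and $S$ a horseshoe orbit, both of pseudo-Anosov type. If $R$ dominates $S$, then $R$ forces $S$.*

*Proof.* We may assume that $S$ is disjoint from $R$. Let $\varphi$ be the canonical form of $F$ on the sphere punctured at $R\cup S\cup\{\infty\}$.

We first show that a point $x\in S$ cannot be a one-pronged puncture of a pseudo-Anosov component. Perturb the arcs of Lemma 2 slightly, so that their interiors miss the lifts of $S$. Lift them further, to the universal cover of the sphere punctured at $R\cup S\cup\{\infty\}$, so that they start from one cusp above $x$. Let $g$ be the lift of $F^{2p}$ which preserves the quadrants at this cusp.

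Disjoint arcs have their endpoints weakly ordered like their initial directions. On the line of (F4), with the quadrants numbered counterclockwise, the endpoints $a_j$ therefore satisfy

$$
a_1\le a_2\le a_3\le a_4\le a_1+1,
$$

$$
ga_1\le a_1,\qquad ga_2\ge a_2,\qquad ga_3\le a_3,\qquad ga_4\ge a_4 .
$$

The second line holds because $G$ turns every ray towards the horizontal. In particular $g$ has a fixed point on the line. If $x$ is a puncture of a pseudo-Anosov component, (F4) shows that the cusps $a_j$ are not fixed, so these inequalities are strict. Then $g$ has at least four fixed points in each period, and $x$ has at least two prongs.

Now consider the reducing curves of $\varphi$. Since $S$ is pseudo-Anosov, each of them bounds a disc containing at most one point of $S\cup\{\infty\}$. There are at least four such points, so any two of these discs are nested or disjoint. The complement $\Sigma$ of the maximal discs is an invariant component. It is pseudo-Anosov, since otherwise $S$ would have finite order.

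Suppose that a maximal disc contains a point of $S$. It also contains a point of $R$, because its boundary is essential. Its images are $p\ge3$ disjoint discs. Since $R$ is irreducible, each of them contains exactly one point of $R$. These points form an orbit with the braid type of $S$, and the theorem holds.

Otherwise the points of $S$ are punctures of $\Sigma$, with at least two prongs each. Collapse the maximal discs to points. By the Euler–Poincaré formula, the invariant foliations on the resulting sphere have at least four one-pronged points. Each of these is a point of $R\cup\{\infty\}$ or a disc containing such a point. A maximal disc would thus have at least two points of $R\cup\{\infty\}$ inside and at least three outside, and would reduce $R$. So there are no reducing curves.

We can now fill in the punctures at $S$. The map $\varphi$ becomes the pseudo-Anosov representative of $R$, and it has a periodic orbit with the braid type of $S$. Apply (F3). ∎

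For instance, $10001010$ forces every pseudo-Anosov orbit which avoids the three words of the example above. One such orbit is $1001111$.

To bound $h(R)$ from above, we cancel intersections across empty bigons. Fix integers $m\ge2$ and $L\ge m+1$. The $L$ symbols on each side of a position $t$ determine a closed dyadic square of side $2^{-L}$ containing $(X_t,Y_t)$. We call it the *cell* of $t$.

Call $t$ a *marker* if it is the center of the word $0^m1{*}10^m$, where $*$ is either symbol. Equivalently, its cell lies in $[0,2^{-m-1}]^2$. Call a marker *free* if its cell lies in $U(R)$ and there is no other marker within distance $2L$.

**Theorem 3.** *For every $R$, $m$ and $L$, the entropy $h(R)$ is at most the entropy of the subshift of finite type consisting of the sequences with no free marker.*

*Proof.* Two markers are at distance at least $m+2$, since otherwise a $1$ of one would fall among the zeros of the other. Changing the central symbol of a marker leaves it a marker. By the spacing property, applied before and after the change, no other marker is created or destroyed. If the marker is free, the change does not affect the cell of any other marker either. So changing the central symbol of a free marker preserves the set of free markers.

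Consider the $2^k$ points of $F^kH\cap V$. If the itinerary of such a point has a free marker in $[0,k)$, change the symbol at the first one, say at time $t$. This is an involution without fixed points.

The two points of a pair are the corners of the image of $\mathcal B_t$ under $F^{k-t}$. The sides of this bigon lie in $F^kH$ and $V$, and it contains no point of $R$. Hence, on a fixed lift of $F^kH$, the two points lie on the same lift of $V$.

The number $i(F^kH,V)$ counts the lifts of $V$ whose ends separate those of the lift of $F^kH$. Each of these is crossed an odd number of times, and so carries an unpaired point. Thus $i(F^kH,V)$ is at most the number of words of length $k$ which exhibit no free marker. This number grows at the rate stated in the theorem.

Finally, choose arcs $H$ separating the points of $R$ from one another, choose arcs $V$ likewise, and apply (F2). ∎

## IV. RANDOM ORBIT BRAID ANALYSIS

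For a typical long orbit, the bounds of Theorems 1 and 3 nearly meet. We write $|U|$ for area, and $O_P(\epsilon_n)$ for a quantity whose ratio to $\epsilon_n$ is bounded in probability.

**Theorem 4.** *Let $R$ be uniformly distributed over the horseshoe orbits of least period $n$. As $n\to\infty$, both $h(R)$ and $h_*(R)$ equal*

$$
\ln 2-|U(R)|+O_P\!\left(\frac{\ln\ln n}{n}\right),
$$

*and*

$$
\frac{n\,[\ln 2-h(R)]-\ln n}{\sqrt{2\ln n}}
$$

*converges in distribution to a standard normal variable.*

A uniform random word of length $n$ is a proper power with probability at most $n2^{-n/2}$. Each orbit corresponds to $n$ words. We may therefore generate $R$ by repeating a uniform random word. Put $U=U(R)$ and

$$
L=\lceil 3\log_2 n\rceil,\qquad m=\lceil 5\log_2L\rceil,\qquad \delta=2^{-m-1},\qquad \eta=L^2/n .
$$

Let $C$ be the union of the cells which lie in $[0,\delta]^2$ and meet $\{XY\le\eta\}$. Throughout, $n$ is large and the implied constants are absolute.

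**Lemma 3.** *We have $\mathbf E|U|=O(\ln n/n)$ and $\mathbf E|U\setminus C|=O(\ln\ln n/n)$.*

*Proof.* Given $X,Y\in(0,1]$, choose integers $a,b\ge0$ with $2^{-a-1}<X\le2^{-a}$ and $2^{-b-1}<Y\le2^{-b}$. If the word $0^b1010^a$ occurs in $R$, then $(X,Y)\notin U$.

The expected waiting time for a word of length $\ell$ in fair coin tossing is $\sum2^j$, summed over the lengths $j\le\ell$ of its self-overlaps [19]. This is less than $2^{\ell+1}$. By Markov's inequality, each block of $2^{\ell+2}$ tosses contains the word with probability at least $1/2$. Taking $\ell=a+b+3$ and using disjoint blocks gives

$$
\mathbf P\{(X,Y)\in U\}\le 2^{-\lfloor nXY/32\rfloor}\le 2e^{-nXY/50}. \tag{1}
$$

The integral of (1) over the square is $O(\ln n/n)$. Its integral over $\{Y>\delta\}$ is at most $100\ln(1/\delta)/n$, and the same holds for $\{X>\delta\}$. Its integral over $\{XY>\eta\}$ is at most $2e^{-L^2/50}$. These three sets cover the complement of $C$. ∎

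In a sequence of independent fair bits, the cell of a given position is uniformly distributed. Cells at distance greater than $2L$ are independent. The next lemma controls shorter distances.

**Lemma 4.** *We have $|C|=O(L^3/n)$. In a sequence of independent fair bits, let $\epsilon$ be the sum over $0<|d|\le2L$ of the probability that the cell of $0$ lies in $C$ and $d$ is a marker. Then $\epsilon=O(1/(nL))$.*

*Proof.* On $C$ we have $XY\le2\eta$. If the future of position $0$ begins with $10^a1$, then $X_0\ge2^{-a-2}$, and similarly for the past. Put $a_0=\lceil\log_2(1/\eta)\rceil-5$, so that $2m\le a_0<L$.

If the cell of $0$ lies in $C$, the sequence therefore shows at $0$ one of the words $0^b1{*}10^a$ with $a,b\ge m$ and $a+b=a_0$. There are at most $L$ such words, and each has probability at most $8\eta$. This bounds $|C|$.

Condition on one of these words. A marker at $d>0$ needs $s_{d+1}=1$, so position $d+1$ lies beyond the word. The $m$ zeros which must follow it have conditional probability $2^{-m}$. The case $d<0$ is symmetric. Hence $\epsilon\le 4L\cdot 8L\eta\cdot2^{-m}=O(1/(nL))$. ∎

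The entropy lost by opening a small hole in a shift is usually close to the measure of the hole [20]. We need this uniformly for the holes considered here.

**Lemma 5.** *If $|U|\le\eta$, then*

$$
|U\cap C|-O(1/n)\ \le\ \ln2-h(R)\ \le\ \ln2-h_*(R)\ \le\ |U|+O(1/n).
$$

*Proof.* The middle inequality is Theorem 1. The boundary of $U$ is a monotone staircase, so the cells which meet both $U$ and its complement have total area $O(2^{-L})=O(n^{-3})$.

For the right inequality, let $\mu=|U|+O(n^{-3})$ be the area of the cells which meet $U$. A sequence with no such cell is dominated. For independent fair bits, the event that the cell of $t$ meets $U$ has probability $\mu$. It is independent of the family of all such events at distance greater than $2L$.

Put $\theta=\mu(1+16L\mu)$. Then $\mu\le\theta(1-\theta)^{4L}$. By the Lovász local lemma [21], $k$ consecutive positions all avoid these events with probability at least $(1-\theta)^k$. Hence

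$$
h_*(R)\ge\ln2+\ln(1-\theta)=\ln2-\mu-O(L\mu^2).
$$

Here $L\mu^2=O(L^5/n^2)$.

For the left inequality, let $\nu=|U\cap C|-O(n^{-3})$ be the area of the cells contained in $U\cap C$. Call a position *good* if its cell is one of these and no other marker lies within distance $2L$. Good positions are free markers.

For independent fair bits, a position is good with probability at least $\nu-\epsilon$. Two distinct positions are both good with probability at most $\nu^2$, since they must be more than $2L$ apart. So a block of $Q=\lceil\sqrt n\,\rceil$ positions contains a good one with probability at least $Q(\nu-\epsilon)-Q^2\nu^2$.

Goodness depends only on the symbols within distance $3L$. Blocks separated by $6L$ positions are thus independent, and Theorem 3 gives

$$
\ln2-h(R)\ge\frac{Q(\nu-\epsilon)-Q^2\nu^2}{Q+6L}=\nu-O(1/n).
$$

The last step uses Lemma 4 and $\nu\le|C|$. ∎

By Lemma 3, $|U|\le\eta$ with probability tending to one. Lemmas 3 and 5 now prove the first assertion of Theorem 4. It remains to find the law of $|U|$.

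Let $\Pi$ be a Poisson process of intensity $n$ in the unit square. Define $U_\Pi$ as we defined $U$, with the points of $\Pi$ in place of the fold coordinates of $R$.

**Lemma 6.** *One can couple $R$ and $\Pi$ so that $n|U|=n|U_\Pi|+O_P(\ln\ln n)$.*

*Proof.* We use the process form of the Chen–Stein bound [22, Theorem 2]. Suppose that each indicator $I_\alpha$ in a finite family is independent of all those outside a neighborhood $N_\alpha$. Then the total variation distance to independent Poisson variables with the same means is $O(b_1+b_2)$, where

$$
b_1=\sum_\alpha\sum_{\beta\in N_\alpha}\mathbf EI_\alpha\,\mathbf EI_\beta,\qquad
b_2=\sum_\alpha\sum_{\beta\in N_\alpha\setminus\{\alpha\}}\mathbf E(I_\alpha I_\beta).
$$

Take one indicator for each position $t\in\mathbf Z/n$ and each cell of $C$, recording whether $t$ has that cell. Let the neighborhoods consist of the indicators at cyclic distance at most $2L$. By Lemma 4,

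$$
b_1=n(4L+1)|C|^2\to0,\qquad b_2\le n\epsilon\to0 .
$$

So we can arrange that, with probability tending to one, $R$ and $\Pi$ put the same number of points in every cell of $C$.

The set $C$ is closed under decreasing either coordinate. Hence $U\cap C$ and $U_\Pi\cap C$ depend only on the points in $C$. When the counts agree, their areas differ by $O(2^{-L})$. Finally, $\mathbf P\{(X,Y)\in U_\Pi\}=e^{-nXY}$ satisfies (1), so the estimates of Lemma 3 hold for $U_\Pi$ as well. ∎

The last step is the Poisson version of Höglund's theorem on sums of successive minima [23]. We include the short argument.

*End of the proof of Theorem 4.* Stretch the $X$ axis by $n$, and extend $\Pi$ to a process of unit intensity on $[0,\infty)\times[0,1]$. Put $y_0=1$ and $T_0=0$. Let $y_1>y_2>\cdots$ be the successive record low ordinates, and let $T_1<T_2<\cdots$ be their abscissae. Then

$$
T_{j+1}-T_j=E_j/y_j,\qquad y_{j+1}=y_je^{-E_j'},
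$$

where all the $E_j$ and $E_j'$ are independent standard exponential variables. The $j$th step of the staircase has area $E_j$. If $T_N\le n<T_{N+1}$, then $n|U_\Pi|$ lies between $\sum_{j<N}E_j$ and $\sum_{j\le N}E_j$.

By the Borel–Cantelli lemma, almost surely $E_j$ and $E_j'$ lie in $[j^{-2},2\ln j]$ for all large $j$. Since

$$
E_{k-1}/y_{k-1}\le T_k\le y_k^{-1}\sum_{j<k}E_j,
$$

we have $\ln T_k=\sum_{j<k}E_j'+O(\ln k)$ almost surely. It follows that $N/\ln n\to1$ and

$$
n|U_\Pi|-\ln n=\sum_{j<N}(E_j-E_j')+O_P(\ln\ln n).
$$

The summands have mean $0$ and variance $2$. By Anscombe's central limit theorem for a random number of terms [24], the sum divided by $\sqrt{2\ln n}$ is asymptotically standard normal. Lemma 6 and the first assertion of the theorem complete the proof. ∎

The same estimates show how far the prediction of orbits reaches.

**Corollary 1.** *Let $n$ and $p$ be primes with $n\to\infty$ and $7\log_2n\le p=o(n/\ln n)$. Let $R$ and $S$ be independent uniform random orbits of periods $n$ and $p$. Then $R$ forces $S$ with probability tending to one.*

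*Proof.* Generate both orbits from uniform words. Since $p\ge2L+1$, each cell of $S$ is uniformly distributed. By Lemma 3, the probability that one of them meets $U(R)$ is $O(p\ln n/n)$. So $R$ dominates $S$ with probability tending to one.

An orbit of prime period is irreducible, since a reduction would divide it into blocks of equal size. By Theorem 4, both orbits have positive entropy with probability tending to one, and they are then pseudo-Anosov. Apply Theorem 2. ∎

For comparison, let $k$ be the largest integer such that $0^k1{*}10^k$ occurs in $R$. The expected number of occurrences of such a word is $n4^{-k-1}$, so $2^k=O_P(\sqrt n)$. The depth of $R$ is at least $1/(k+2)$, and the depth test only certifies orbits whose runs of zeros have length at most $k+O(1)$. Its entropy bound is therefore at least of order $n^{-1/2}$ below $\ln2$, and it fails on typical orbits of period $p\gg\sqrt n$.

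## V. CONCLUSION

Theorems 1 and 3 apply to any collection of orbits extracted from a flow with a horseshoe template, and Theorem 2 applies when the braids are pseudo-Anosov. The input is the list of codes. One plots the fold coordinates and draws the staircase beneath them. Every subshift which stays above the staircase gives a lower bound for the entropy, and Theorem 3 limits what a train track could add. For a typical orbit of period $n$, it adds at most a term of order $(\ln\ln n)/n$.

The method has two limits. First, domination is sufficient for forcing but not necessary, and it depends on the code chosen for a braid type. The orbits $1001111$ and $1001010$ have the same height and decoration, hence the same type [6], but $10001010$ dominates only the first. Second, Theorem 4 concerns uniform sampling from the complete horseshoe. We have not found the rate for orbits sampled from the natural measure of a pruned attractor, where the staircase would approach the attractor's own pruning front.
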